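\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsthm,amsmath,amssymb,enumitem,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\setlist[enumerate]{label=(\alph*)}
\newcommand{\ors}{R_<}
\newcommand{\cP}{\mathcal P}
\newcommand{\Star}{\vec S_s}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\title{Ramsey Finite Pairs of Ordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pair $(H,H')$ of ordered graphs is \emph{Ramsey finite} if only finitely many ordered graphs are minimal with the property that every red-blue coloring of their edges has a red $H$ or a blue $H'$.
We determine all Ramsey finite pairs of connected ordered graphs.
Apart from pairs involving a single edge, they consist of a star and a caterpillar from three explicit families.
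The answer differs from the one conjectured by Rollin.

For graphs that need not be connected, but have no isolated vertices, we determine all Ramsey finite pairs in which one graph contains a cycle: the other graph must be a monotone matching.
We also determine all Ramsey finite pairs in which one graph is a left or a right star, and we show that every Ramsey finite pair of forests has a forest as a Ramsey graph.
This answers a question and confirms a conjecture of Rollin.
\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph with a linear order on its vertices, and copies of ordered graphs have to respect this order.
Call a red-blue coloring of the edges of an ordered graph $F$ \emph{good} for $(H,H')$ if it has no red copy of $H$ and no blue copy of $H'$.
If there is no good coloring, then $F$ is a \emph{Ramsey graph} of $(H,H')$ and we write $F\to(H,H')$.
The set $\ors(H,H')$ of these graphs is determined by its minimal members with respect to taking subgraphs.
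The pair $(H,H')$ is \emph{Ramsey finite} if there are finitely many minimal members, and \emph{Ramsey infinite} otherwise.

For unordered graphs the study of minimal Ramsey graphs goes back to Burr, Erd\H{o}s, and Lov\'asz~\cite{BEL}, and the Ramsey finite pairs are now known.
Rollin~\cite{Ro} posed the problem for ordered graphs and solved it for connected $H=H'$.
We solve it for all pairs of connected graphs and for all pairs containing a cycle.

\paragraph{Outline.}
After fixing notation we recall the earlier results and state ours.
Section~\ref{sec:proofs} contains the proofs.
Section~\ref{sec:conclusions} describes the pairs of forests that remain open.

\paragraph{Preliminary Remarks and Definitions.}
Graphs are ordered unless stated otherwise.
The two members of a pair always have at least one edge and no isolated vertices.
We picture the vertices from left to right, and \emph{mirroring} reverses their order.
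A graph on $n$ vertices has $n+1$ \emph{gaps}: the $n-1$ \emph{inner} gaps between consecutive vertices and one gap at each end.
To \emph{insert} a graph into a gap is to place a disjoint copy of it there.
An edge \emph{covers} the vertices, edges, and gaps strictly between its ends.
Edges $xy$ and $x'y'$ \emph{cross} if $x<x'<y<y'$.

We write $G\sqcup G'$ for the disjoint union with $G$ entirely to the left of $G'$.
A graph is \emph{loosely connected} if it is not such a union of two nonempty graphs.
Every graph is uniquely of the form $G_1\sqcup\dots\sqcup G_t$ with loosely connected graphs $G_i$, its \emph{loose components}.
A \emph{monotone matching} is a graph $K_2\sqcup\dots\sqcup K_2$.

A \emph{right forest} is a graph in which each vertex has at most one neighbor to its left.
The \emph{right star} $\Star$ has $s$ leaves, all to the right of the center.
Given positive integers $d_1,d_2,\dots$, let $C_0$ be a single vertex.
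Obtain $C_j$ from $C_{j-1}$ by adding $d_j$ vertices on the left and joining the first of them to the other $d_j-1$ and to the first vertex of $C_{j-1}$.
For $k\ge1$ the graph $C_k$ is the \emph{right caterpillar} with \emph{defining sequence} $d_1,\dots,d_k$.
Left stars and left caterpillars are the mirror images.
We call a caterpillar \emph{admissible} if
\[
k\le 2,\qquad\text{or}\qquad d_1\le d_2\le\dots\le d_k,\qquad\text{or}\qquad d_2<d_1\le d_3=d_4=\dots=d_k .
\]

An edge $e$ of a Ramsey graph $F$ is \emph{essential} if $F-e$ has a good coloring.
Minimal Ramsey graphs have no isolated vertices, which gives the following criterion.

\begin{observation}
A pair is Ramsey infinite if and only if for each $n$ it has a Ramsey graph all of whose subgraphs with at most $n$ edges have good colorings.
This holds in particular if it has Ramsey graphs with arbitrarily many essential edges.
\end{observation}

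\paragraph{Known Results.}
A pair of unordered graphs is Ramsey finite if one of them is a matching~\cite{BEFS}.
Faudree~\cite{Fa} completed the classification for two forests, and {\L}uczak~\cite{Lu} treated a forest together with a graph containing a cycle.
Two graphs containing cycles form a Ramsey infinite pair.
For $H=H'$ this is due to R\"odl and Ruci\'nski~\cite{RoRu}.
Mao~\cite{Mao} derived the general case from the resolution of the Kohayakawa--Kreuter conjecture by Christoph, Martinsson, Steiner, and Wigderson~\cite{CMSW}.

For ordered graphs Rollin~\cite{Ro} showed that $(H,H)$ is Ramsey infinite if $H$ contains a cycle, and that for connected $H$ it is Ramsey finite exactly if $H$ is a left or a right star.
We use the following further results of his.

\begin{theorem}[{\cite[Theorems 3, 12, 16]{Ro}}]\label{thm:known}\leavevmode
\begin{enumerate}
\item Suppose that $\ors(H,H')$ contains a forest and neither graph is a matching.
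Up to exchanging the graphs and mirroring both, either all components of $H$ are right stars and $H'$ is a right forest, or all components of $H$ are left or right stars and all components of $H'$ are monotone paths.
\item A matching and a forest have a forest as a Ramsey graph. Two matchings have a matching as a Ramsey graph.
\item If each pair formed by a loose component of $H$ and one of $H'$ is Ramsey finite, then so is $(H,H')$.
In particular this holds if $H$ is a monotone matching.
\item A right star and a right caterpillar with $k\le2$ or $d_1\le\dots\le d_k$ form a Ramsey finite pair.
\end{enumerate}
\end{theorem}

\paragraph{Ramsey Finite Pairs.}
Our first main result settles the connected case.

\begin{theorem}\label{thm:connected}
A pair of connected ordered graphs is Ramsey finite if and only if one of them is $K_2$, or it consists of a right star and an admissible right caterpillar, or it consists of a left star and an admissible left caterpillar.
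\end{theorem}

Rollin conjectured a classification for those connected graphs that occur in all ordered graphs of large chromatic number, a class containing the caterpillars above~\cite[Conjecture~5]{Ro}.
His list includes all defining sequences with $d_2<d_1\le d_3\le\dots\le d_k$.
By Theorem~\ref{thm:connected} the conjecture is true for $k\le3$ and false for every $k\ge4$.
For example, $\vec S_2$ and the right caterpillar with defining sequence $2,1,2,3$ form a Ramsey infinite pair.

The second main result needs no connectivity. It includes a positive answer to \cite[Question~4]{Ro}.

\begin{theorem}\label{thm:cycle}
If $H'$ contains a cycle, then $(H,H')$ is Ramsey finite if and only if $H$ is a monotone matching.
\end{theorem}

Both results follow from the next three theorems.

\begin{theorem}\label{thm:forest}
If $(H,H')$ is Ramsey finite and neither graph is a matching, then $\ors(H,H')$ contains a forest.
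\end{theorem}

Together with Theorem~\ref{thm:known}(b) this confirms \cite[Conjecture~4]{Ro}, which states that each Ramsey finite pair of forests has a forest as a Ramsey graph.
The proof rests on the girth Ramsey theorem of Reiher and R\"odl~\cite{ReRo}.
Reiher, R\"odl, and Schacht~\cite{RRS} used that theorem in the same way for a single unordered graph containing a cycle.
Our colorings handle two different graphs.
They ignore the order, so they also give a short proof of the unordered result on two graphs with cycles, without the Kohayakawa--Kreuter conjecture.

Sparseness cannot decide the pairs that do have a forest as a Ramsey graph, and matchings behave quite differently from their unordered counterparts.
These two cases take most of the work.

\begin{theorem}\label{thm:matching}
Let $H$ be a matching that is not monotone.
If $H'$ is not a matching, or if both $H$ and $H'$ contain crossing edges, then $(H,H')$ is Ramsey infinite.
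\end{theorem}

\begin{theorem}\label{thm:star}
For $s\ge2$ the pair $(\Star,G)$ is Ramsey finite if and only if each loose component of $G$ is an admissible right caterpillar.
\end{theorem}

Table~\ref{tab} gives an overview.

\begin{table}[h]
\centering
\begin{tabular}{llp{5.6cm}}
\toprule
$H$ & $H'$ & $(H,H')$\\
\midrule
monotone matching & arbitrary & finite~\cite{Ro}\\
not a monotone matching & contains a cycle & infinite\\
non-monotone matching & not a matching & infinite\\
matching with a crossing & matching with a crossing & infinite\\
connected & connected & classified in Theorem~\ref{thm:connected}\\
left or right star & arbitrary & classified in Theorem~\ref{thm:star}\\
\bottomrule
\end{tabular}
\caption{Ramsey finiteness of pairs of ordered graphs.}\label{tab}
\end{table}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:forest}}

In the following theorem all graphs and hypergraphs are unordered.

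\begin{theorem}[{\cite[Theorems 1.4 and 1.6]{ReRo}}]\label{thm:girth}
Let $n,r\ge2$.
\begin{enumerate}
\item For each uniform hypergraph $G$ of girth greater than $n$ there is a hypergraph of girth greater than $n$ that has a monochromatic copy of $G$ in every $r$-coloring of its edges.
\item For each graph $G$ there is a graph $F\to(G,G)$ in which any set of at most $n$ vertices spans an induced subgraph of some union $G_1\cup\dots\cup G_t$ of copies of $G$ of the following kind.
Each $G_j$ meets $G_1\cup\dots\cup G_{j-1}$ in at most one vertex, or in two vertices forming an edge of both graphs.
\end{enumerate}
\end{theorem}

We pass to ordered graphs by an argument of Ne\v{s}et\v{r}il and R\"odl~\cite{NRprob}.

\begin{lemma}\label{lem:order}
For each ordered uniform hypergraph $G$ and each $n\ge2$ there is an unordered hypergraph $G^*$ all of whose orderings contain $G$.
It is a union of unordered copies of $G$ that pairwise share at most one vertex, and each of its cycles of length at most $n$ lies in one of these copies.
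\end{lemma}
\begin{proof}
Let $m=|V(G)|$.
For some $\varepsilon>0$ and all large $N$ there is an $m$-uniform hypergraph of girth greater than $n$ with $N$ vertices and at least $N^{1+\varepsilon}$ edges~\cite{EH}.
Place a copy of $G$ on each edge, independently and uniformly at random.
The probability that some ordering avoids $G$ is at most $N!\,(1-1/m!)^{N^{1+\varepsilon}}$, which is less than $1$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Assume that neither graph is a matching and that $\ors(H,H')$ contains no forest.
Given $n$, we find a Ramsey graph whose subgraphs with at most $n$ edges have good colorings.
A \emph{block} is a bridge or a maximal $2$-connected subgraph.
The blocks of any graph can be listed, starting with an arbitrary one, so that each shares at most one vertex with the union of its predecessors.

\step{Case 1: Both graphs are forests.}
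As in~\cite{NRcrit,Ro} it suffices to find a Ramsey graph of girth greater than $n$.
Apply Lemma~\ref{lem:order} to $H\sqcup H'$, then apply Theorem~\ref{thm:girth}(a), and order the result arbitrarily.

\step{Case 2: $H$ is a forest and $H'$ contains a cycle.}
Let $V(H')=\{1,\dots,k\}$.
For each edge $ij$ of $H'$ take a separate copy of $H$.
Enlarge each edge of this copy by $k-2$ vertices of its own, so that its ends become the $i$th and the $j$th vertex of the resulting $k$-set.
This gives an ordered $k$-uniform hypergraph $G$ without cycles.
By Lemma~\ref{lem:order} and Theorem~\ref{thm:girth}(a), some ordered hypergraph of girth greater than $n$ has a monochromatic $G$ in each coloring with $2^{|E(H')|}$ colors.
Obtain $F$ by placing an ordered copy of $H'$ on each of its hyperedges.

In any red-blue coloring of $F$ there is a copy of $G$ whose hyperedges all carry the same coloring of $H'$.
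If this coloring has a red edge, we find a red $H$. Otherwise we find a blue $H'$.

A subgraph with at most $n$ edges lies in a union of at most $n$ of the placed copies, and the blocks of this union are blocks of those copies.
List them as above.
In each block containing a cycle color one edge red that avoids all earlier blocks, and color everything else blue.
The red edges form a matching, and a block of $H'$ with the most edges has no blue copy.
So the coloring is good.

\step{Case 3: Both graphs contain cycles.}
Let $b\ge3$ be the largest number of vertices in a block of $G=H\sqcup H'$, attained, say, in $H'$.
Take $G^*$ from Lemma~\ref{lem:order} and $F\to(G^*,G^*)$ from Theorem~\ref{thm:girth}(b), both for $2n$.
Each ordering of $F$ is a Ramsey graph of $(H,H')$.

A set $X$ of at most $2n$ vertices spans a union of induced subgraphs $J_1,\dots,J_t$ of copies of $G^*$, glued as in Theorem~\ref{thm:girth}(b).
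Any two edges of a $2$-connected graph lie on a common cycle.
So each block of $J_j$ lies in a copy of $G$ and has at most $b$ vertices.
List the blocks of $J_1,J_2,\dots$ in turn, starting within $J_j$ with a block that contains the shared vertex or edge, if there is such a block.
Each block in this list meets the union of its predecessors in at most one vertex or in a common edge.

We color the blocks one after the other.
In each block choose a vertex $u$, if possible one that occurred earlier.
Color the new edges at $u$ red and the other new edges blue.
The new red edges join $u$ to new vertices, so the red graph stays a forest.
The new blue edges span at most $b-1$ vertices, of which at most one occurred earlier.
So each $2$-connected blue subgraph has fewer than $b$ vertices.
This coloring of $F[X]$ is good.
\end{proof}

\subsection{Reduction to Smaller Pairs}

Two edges are \emph{linked} if they cross or share a vertex.
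The classes of the equivalence relation generated by this are the \emph{clusters} of a graph.
A graph without isolated vertices is \emph{tight} if it has just one cluster.

Let $A$ be the cluster containing the first vertex.
An edge $e$ outside $A$ covers both ends or neither end of each edge of $A$, and linked edges of $A$ behave alike.
Since $e$ does not cover the first vertex, it covers no vertex of $A$.
Thus the graph arises from $A$ by insertions into gaps.
It also follows that of any two clusters one lies in a gap of the other.

In the next two lemmas \emph{part} means either cluster throughout or loose component throughout.
Put $F^1=F$.
For clusters let $F^{t+1}$ arise by inserting $F^t$ into each gap of $F$.
For loose components let $F^{t+1}=F\sqcup F^t$.
In both cases each copy in $F^t$ of a graph with a single part lies in one of the constituent copies of $F$.
Similar substitution arguments are used for permutation classes in~\cite{JV}.

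\begin{lemma}\label{lem:tower}
If $F\to(A,A')$ for all parts $A$ of $H$ and $A'$ of $H'$, then $F^t\to(H,H')$ for all large $t$.
\end{lemma}
\begin{proof}
We use induction on the total number of parts.
Color $F^{t+1}$.
The copy of $F$ outside the copies of $F^t$ contains all parts of $H$ in red or all parts of $H'$ in blue, say the former.
Let $A$ be the part of $H$ containing the first vertex.
If $H=A$ we are done.
Otherwise, by induction, each copy of $F^t$ contains a blue $H'$ or a red $H-V(A)$.
If the latter always holds, these graphs extend the red $A$ to a red $H$.
\end{proof}

Say that $(B,B')$ is \emph{below} $(A,A')$ if $\ors(B,B')\subseteq\ors(A,A')$.
A member of a finite family $\cP$ of pairs is \emph{strongest} if its set of Ramsey graphs is minimal under inclusion.
Each member of $\cP$ has a strongest one below it.
Let $G^-$ be obtained from $G$ by deleting the first vertex and then all isolated vertices.
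Let $F^\circ$ be obtained from $F$ by inserting sufficiently many isolated vertices into each gap.

\begin{lemma}\label{lem:reduce}
Let $(H,H')$ be Ramsey finite.
In each of the following cases every strongest member of $\cP$ is Ramsey finite.
\begin{enumerate}
\item $\cP$ consists of all pairs of a part of $H$ and a part of $H'$.
\item $H$ and $H'$ have one part each, and $\cP$ consists of the pairs $(A,H')$ and $(H,A')$ for parts $A$ of $H^-$ and $A'$ of $(H')^-$.
For clusters we assume that $H$ is a matching.
For loose components we assume that $H$ is a right star or a matching without crossings.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a strongest pair $(B,B')$ is Ramsey infinite, and fix $n$.
Each member of $\cP$ has a Ramsey graph whose subgraphs with at most $n$ edges have good colorings for $(B,B')$.
Indeed, either it has the same Ramsey graphs as $(B,B')$, or it has a Ramsey graph outside $\ors(B,B')$.
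Let $F$ be the $\sqcup$-union of these graphs and let $Y=F^t$ with $t$ large.
Since $B$ and $B'$ have one part each, all subgraphs of $Y$ with at most $n$ edges have good colorings for $(B,B')$.

In case (a) these colorings are good for $(H,H')$, while $Y\to(H,H')$ by Lemma~\ref{lem:tower}.
As $n$ is arbitrary, this is a contradiction.

In case (b) the graph $Y$ is a Ramsey graph of both $(H^-,H')$ and $(H,(H')^-)$, where an empty graph counts as always present.
For clusters insert $Y^\circ$ into each gap of $Y$.
For loose components take $Y\sqcup Y^\circ\sqcup\dots\sqcup Y^\circ$, with as many copies of $Y^\circ$ as the first vertex of $H$ has neighbors.
Then add a new first vertex $u$ adjacent to all other vertices.

Suppose this graph has a good coloring.
Each copy of $Y^\circ$ contains a blue $(H')^-$, so it sends a red edge to $u$.
The copy of $Y$ contains a red $H^-$, and by the assumption on $H$ the red edges at $u$ extend it to a red $H$.
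So we have built a Ramsey graph.

Given a subgraph with at most $n$ edges, color the edges not at $u$ with a good coloring for $(B,B')$.
Color the edges at $u$ red if $(B,B')$ has the form $(A,H')$, and blue otherwise.
The vertex $u$ can only be the first vertex of a copy of $H$ or $H'$.
Hence the coloring is good for $(H,H')$, again a contradiction.
\end{proof}

We use the lemma together with two simple facts.
\begin{enumerate}[label=(F\arabic*)]
\item The set $\ors(K_2,G)$ consists of all graphs containing $G$.
If $A$ has at least two edges, then $G\not\to(A,G)$, as we can color exactly one edge red.
So $\ors(A,G)\subsetneq\ors(K_2,G)$.
\item By Theorem~\ref{thm:known}(b), a pair of matchings is below $(A,A')$ only if $A$ and $A'$ are matchings.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:matching}}

The theorem is the combination of Lemmas~\ref{lem:crossing} and~\ref{lem:noncrossing} below.
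Here and in the next subsection we join long sequences of graphs that force colors, in the spirit of the signal senders of~\cite{BEL} and the determiners of~\cite{Ro}.
Let $X_\ell$ be the matching of $\ell$ pairwise crossing edges.
The first and the last vertex of $G$ are always called $v$ and $z$.

\begin{lemma}\label{lem:crossing}
If $H$ is a matching with a crossing and $G$ has two linked edges, then $(H,G)$ is Ramsey infinite.
\end{lemma}
\begin{proof}
Take a counterexample with the fewest edges in total.
If $G$ is also a matching, we may assume $|E(H)|\le|E(G)|$.

\step{Step 1: Reduction to $H=X_2$.}
We apply Lemma~\ref{lem:reduce} to clusters.
By (F1) no strongest pair in part (a) involves $K_2$, so any such pair is a counterexample.
Hence $H$ and $G$ are tight.

By minimality each strongest pair in part (b) is $(K_2,G)$ or $(H,K_2)$.
So each member of that family has $G$ or $H$ as a Ramsey graph.
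Suppose $H^-$ has a cluster $A\ne K_2$.
Then $H\to(A,G)$ by (F1), so $G$ is a proper subgraph of $H$, against our assumption.
Thus every crossing of $H$ involves the edge at its first vertex.
By mirroring it also involves the edge at its last vertex.
An edge from the first to the last vertex crosses nothing, so $H=X_2$.

Similarly $G\to(X_2,A)$ for each cluster $A\neq K_2$ of $G^-$.
Together with the mirrored statement this gives:
\begin{quote}
$(*)$ If $A\ne K_2$ is a cluster of $G-v$ or $G-z$, then deleting any set of pairwise non-crossing edges from $G$ leaves a copy of $A$.
\end{quote}

A \emph{ring} of $G$ consists of a vertex $w$ and a nonempty union $J$ of components not containing $w$ such that $V(J)\cup\{w\}$ is an interval.
Edges of $J$ can cross only edges of $J$ and edges at $w$.
As $G$ is tight, some edge of $J$ covers $w$, and so $w\ne v,z$.

\step{Step 2: If $G$ has a ring, then $G=X_\ell$ for some $\ell\ge2$.}
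Let $a$ be the largest number of edges in a cluster of $G-v$ or $G-z$.
If $a=1$, then each edge contains $v$ or $z$, and each of $v$, $z$ lies in at most one edge other than $vz$.
Since $G$ is tight and disconnected, $G=X_2$.

Let $a\ge2$, and by symmetry let $A$ be a cluster of $G-v$ with $a$ edges.
A cluster of $G-v$ that avoids $z$ is linked to an edge at $v$ other than $vz$.
It is therefore a proper subgraph of the cluster of $v$ in $G-z$.
So $A$ contains $z$, and all other clusters of $G-v$ have fewer than $a$ edges.
By $(*)$ the graph $G-z$ has a cluster $B\cong A$, and by the mirrored argument $B$ contains $v$.

Each edge of $A$ crosses an edge at $v$, for otherwise deleting it together with all edges at $v$ would violate $(*)$.
Likewise each edge of $B$ crosses an edge at $z$.
A second cluster of $G-v$ would lie in $B$ and hence be linked to $A$, which is absurd.
Thus $A$ consists of all edges not at $v$, and $B$ of all edges not at $z$.
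Both $v$ and $z$ have degree $d=|E(G)|-a$.
If $d=1$, then any two edges cross by $(*)$, as claimed.

Suppose that $d\ge2$ and let $(w,J)$ be a ring.
If $v\in V(J)$, then $z\notin V(J)$, since $w$ is not isolated.
All $d$ edges at $z$ then lie in $A$ and cross an edge of $J$.
So they all equal $wz$, which is impossible.
Hence $v\notin V(J)$, and likewise $z\notin V(J)$.

An edge $g$ of $J$ now lies in both $A$ and $B$.
So $vw$ and $wz$ are edges, and $vw$ is the only edge at $v$ crossing $g$.
Delete $g$ and all edges at $v$ except $vw$.
Exactly $a$ edges remain, and by $(*)$ they form a copy of $A$.
So the first vertex of $A$ has degree $1$, and therefore $v$ has degree $1$ in $B$.
It follows that $d=2$ and that the edges at $z$ are $vz$ and $wz$.
But the edge $vw$ of $B$ crosses neither of them, a contradiction.

\step{Step 3: The case $G=X_\ell$.}
Let $n>3\ell$ with $n\equiv1\pmod\ell$.
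Consider the graph on $0,\dots,n-1$ with the edges $e_i=\{i,i+\ell\}$, read modulo $n$.
Two edges cross exactly if their indices have cyclic distance less than $\ell$.
So the copies of $X_\ell$ are given by $\ell$ cyclically consecutive indices.
In a good coloring successive red indices would differ by exactly $\ell$, which is impossible as $\ell\nmid n$.
After deleting $e_0$ we get a good coloring by making exactly $e_\ell,e_{2\ell},\dots,e_{n-1}$ red.
By rotation all $n$ edges are essential.

\step{Step 4: The case that $G$ has no ring.}
A matching with at least two edges has a ring, with $w$ the neighbor of its first vertex.
So $G$ has two adjacent edges $pq$ and $qr$.
We name them so that some gap $\gamma$ is covered by $pq$ but not by $qr$.

A \emph{guard} is a graph with a marked gap.
To \emph{attach} it at a vertex $w$ of another graph, put its vertices left of the marked gap immediately before $w$ and the others immediately after $w$.
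A coloring of a guard is \emph{closed} if a red edge covers the marked gap, and \emph{open} otherwise.

Attach guards at some vertices of a graph.
A copy of $G$ with edges both inside and outside the guard at $w$ would contain $w$, by tightness, and would thus have a ring.
So a coloring is good exactly if it is good on the original graph and on each guard, and all edges at vertices with closed guards are blue.

Let $D_0$ arise from a minimal Ramsey graph of $(X_2,G)$ by deleting an edge $xy$ at its first vertex $x$.
Mark the gap just after $y$.
Then $D_0$ has good colorings.
In each of them a red edge crosses $xy$, so all are closed.

Obtain $D_{i+1}$ from $G$ by attaching $D_i$ at $r$ and $D_0$ at each vertex other than $p$, $q$, $r$.
Mark the position in $\gamma$ between the attached guards.
By induction the good colorings of $D_{i+1}$ exist and have $pq$ as the only red edge of this copy of $G$.
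So they are all closed.

Finally attach to $G$ the guard $D_n$ at $r$, and $D_0$ at each vertex other than $q$ and $r$.
In a good coloring this copy of $G$ would be blue, so we have a Ramsey graph.
It contains a nested sequence of guards $D_1,\dots,D_n$.
Delete the edge $pq$ from the copy of $G$ on which $D_i$ is built, and color the rest of that copy blue.
This gives an open good coloring of $D_i-pq$.
In each later copy of $G$ in the sequence make $qr$ the only red edge.
The later guards of the sequence are then open too, and the whole coloring is good.
So there are $n$ essential edges.
Thus $(X_2,G)$ is Ramsey infinite in every case.
\end{proof}

\begin{lemma}\label{lem:noncrossing}
If $H$ is a non-monotone matching without crossings and $G$ is not a matching, then $(H,G)$ is Ramsey infinite.
\end{lemma}
\begin{proof}
Take a counterexample with the fewest edges in total.

\step{Step 1: The form of $H$.}
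We apply Lemma~\ref{lem:reduce} to loose components.
Choose one of $H$ different from $K_2$, and one of $G$ that is not a matching.
By (F1) and (F2), a strongest pair below these is a counterexample.
So $H$ and $G$ are loosely connected, and $H$ consists of an edge covering $H^-$.
If $H^-$ had a loose component $A\ne K_2$, then a strongest pair below $(A,G)$ in part (b) would be a smaller counterexample for the same reasons.
Hence $H$ is an edge covering a monotone matching with $k\ge1$ edges.

\step{Step 2: $G$ is tight, and $G-v$ and $G-z$ have maximum degree at most $1$.}
Let $C$ be the cluster of $v$. It contains $z$.
Let $P_1,\dots,P_m$, with $m\ge0$, be the loose components of the subgraph of $G$ in the first inner gap of $C$.
Let $D=G\sqcup\dots\sqcup G$ with $k$ copies.
It has good colorings, and each of them contains a red $H^-$.
Let $j\le m$ be maximal with $D\to(H,P_1\sqcup\dots\sqcup P_j)$, allowing $j=0$.
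Obtain $G'$ from $G$ by deleting $v,P_1,\dots,P_j$ and then all isolated vertices.

We claim that $G'$ is a matching or empty.
Otherwise $(H,G')$ has arbitrarily large minimal Ramsey graphs $F$.
Add to $D\sqcup F^\circ$ a first vertex $u$ adjacent to all of $F^\circ$.
In a good coloring all edges at $u$ are blue, $D$ has a blue $P_1\sqcup\dots\sqcup P_j$, and $F$ has a blue $G'$.
These form a blue $G$, so we have a Ramsey graph.

Now delete an edge $e$ of $F$.
Give $F-e$ a good coloring for $(H,G')$ and color the edges at $u$ blue.
Give $D$ a good coloring, without blue $P_1\sqcup\dots\sqcup P_{j+1}$ if $j<m$.
By loose connectivity there is no red $H$, and a blue $G$ must start at $u$.
The image of $C$ avoids $D$, so the part of the copy inside $D$ is $P_1\sqcup\dots\sqcup P_i$ for some $i\le j$.
This leaves a blue $G'$ in $F-e$, which is impossible.
So all edges of $F$ are essential, contradicting Ramsey finiteness. The claim follows.

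Suppose that $C$ is the single edge $vz$.
Among the clusters of $G$ that are not matchings, call those with the most edges \emph{large}.
Take a longest sequence of large clusters, each in an inner gap of its predecessor.
It lies in some $P_i$.
Color one edge red in each large cluster that has no large cluster in an inner gap, and color all other edges of $G$ blue.
No red edge covers another.
A blue copy of $P_i$ would contain a blue sequence of large clusters of the same length, but the last cluster of such a sequence has a red edge.
Using this coloring on each copy of $G$ in $D$ shows $i>j$.
So $G'$ contains $P_i$, contrary to the claim.

Thus $C$ has at least two inner gaps.
By the claim and its mirror image, $M=G-V(C)$ is a matching or empty, and $C$ is not a matching.
If $M$ is not empty, then $(H,C)$ has arbitrarily large minimal Ramsey graphs $F$.
Insert a matching from $\ors(H,M)$ into each gap of $F$.
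This gives a Ramsey graph of $(H,G)$.
All edges of $F$ are essential in it, since coloring the inserted edges blue creates no blue $C$.
This contradiction shows $G=C$.
Now $G'=G^-$, so the claim and its mirror image finish the step.

\step{Step 3: The construction.}
By Step 2 each path with two edges in $G$ contains $v$ and $z$.
So $G$ has exactly one component $K\ne K_2$, and it contains $v$ and $z$.
After mirroring if necessary, $K$ has an edge $f$ not at $v$.

Take a copy $G_*$ of $G$ and insert $D$ into each gap.
This is a Ramsey graph, since no edge of $G_*$ can be red.
Remove the inserted copies of $G$ one at a time from right to left.
Once all inner gaps are empty there is a good coloring.
Let $Q$ be the first graph in this process that has a good coloring.
Let $\gamma$ be the gap of $G_*$ from which the last copy was removed.
It is an inner gap, and the preceding gap $\gamma'$ still holds $k$ copies of $G$.

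Take new copies $G_1,\dots,G_n$ of $G$.
Let $v_i$ be the first vertex of $G_i$ and let $W_i=G_i-v_i$.
Let $W_0$ be another copy of $G$, and let $E_1,\dots,E_n$ each be a $\sqcup$-union of $k-1$ copies of $G$.
Arrange these in the order
\[
v_1,\ W_0,\ E_1,\ v_2,\ W_1,\ E_2,\ \dots,\ v_n,\ W_{n-1},\ E_n,\ W_n .
\]
Add them to $Q$, with $W_n$ at the left end of $\gamma$ and everything else at the right end of $\gamma'$.

Suppose there is a good coloring.
Then $W_0$ has a red edge.
If $W_{i-1}$ has a red edge, then each edge at $v_i$ covers a red $H^-$ in $W_{i-1}\sqcup E_i$ and is blue.
So $W_i$ has a red edge.
Hence $W_n$ has a red edge.
Delete the other new vertices and replace $W_n$ by a copy of $G$ with exactly one red edge.
As $G$ is tight, we obtain a good coloring of the graph preceding $Q$, a contradiction.

Now delete $f$ from $G_j$, where $1\le j<n$, and give $Q$ a good coloring.
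Color $f$ red in $W_0$, in each copy of $G$ in $E_1,\dots,E_n$, and in $G_i$ for $i<j$.
For $i>j$ color all edges at $v_i$ red.
Color the remaining new edges blue.

Each new red edge covers at most $k-1$ red edges.
An edge of $Q$ that covers a new red edge covers all of $\gamma'$, so it is blue.
Thus there is no red $H$.
There is no blue $K$ among the new edges.
The only new edges linked to edges of $Q$ are those at $v_n$, and they are red.
By tightness a blue $G$ would lie in $Q$, so there is none.
We have found $n-1$ essential edges, the final contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}

Fix $s\ge2$ and let $m=|V(G)|$.
The \emph{children} of a vertex are its neighbors to the right.
Its \emph{load} is the number of red edges to its children.
A coloring is \emph{proper} if all loads are at most $s-1$, that is, if there is no red $\Star$.
In rooted trees each vertex precedes its children.
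Let $T_j$ be the complete $(m+s)$-ary tree of depth $j$.

\begin{lemma}\label{lem:caterpillar}
For a right caterpillar $G=C_k$ the pair $(\Star,G)$ is Ramsey finite if and only if $G$ is admissible.
\end{lemma}
\begin{proof}
A child is \emph{blue} if the edge to it is blue.
Its \emph{position} is its rank among the blue children, counted from the left.
A vertex has \emph{type} $j$ if it is the first vertex of a blue $C_j$.
It may have several types, and it always has type $0$.
A vertex has type $j\geq1$ exactly if it has a blue child of type $j-1$ in position at least $d_j$.
In a proper coloring the root of $T_j$ has the types $0,\dots,j$, for $j\le k$.

\step{Admissible caterpillars.}
By Theorem~\ref{thm:known}(d) we may assume $k\ge3$ and $d_2<d_1\le d=d_3=\dots=d_k$.
Put $d_{k+1}=d$.
Let $F$ be any graph.
A \emph{choice} at a vertex colors at most $s-1$ of the edges to its children red and the others blue.
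Define the following sets of vertices.
\begin{itemize}
\item $A$: there are at least $d_1+s-1$ children.
\item $B$: each choice leaves a blue child from $A$ in position at least $d_2$.
\item $L_2$: each choice leaves a blue child from $A$ in position at least $d_2$ or a blue child from $B$ in position at least $d$.
\item $L_j$, for $3\le j\le k$: each choice leaves a blue child from $L_{j-1}$ in position at least $d$.
\end{itemize}
In each proper coloring the vertices of $A$ have type $1$, those of $B$ have type $2$, and those of $L_j$ have type $j$ or $j+1$.

For any single vertex this is already forced by a subgraph whose size is bounded in terms of $s$, $d$, and $k$.
Keep the edges to its first $d+s$ children and to its last $s$ children in each set named in the definition, and proceed recursively at the latter.
For any choice, the first $d$ blue children and the last blue child in each of these sets are kept, so the required position is preserved.
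Hence, if $L_k\ne\emptyset$, then $F$ contains a Ramsey graph of bounded size.

It remains to find a good coloring if $L_k=\emptyset$.
Making further edges red does no harm, so we only use choices with as many red edges as possible.
A vertex outside $A$ then has fewer than $d_1\le d$ blue children.
This shows $L_2\subseteq L_1$, where $L_1=A\cup B$.
For $j\ge2$, a choice that witnesses $u\notin L_j$ leaves no blue child from $L_{j-1}$ in position at least $d$.
By induction we get $L_1\supseteq L_2\supseteq\dots\supseteq L_k$.

At each vertex $u$ use a choice that witnesses $u\notin L_j$ for the least possible $j\ge2$.
No vertex outside $A$ has type $1$, so no vertex outside $L_2$ has type $2$.
If $j\ge3$ and $u\notin L_j$, then by the inclusions all blue children of $u$ in position at least $d$ lie outside $L_{j-1}$.
By induction $u$ does not have type $j$.
So no vertex has type $k$, and the coloring is good.

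\step{Other caterpillars.}
By Lemma~\ref{lem:reduce}(b), if $(\Star,C_j)$ is Ramsey finite and $j\geq 2$, then so is $(\Star,C_{j-1})$.
So we may assume that $C_{k-1}$ is admissible and $C_k$ is not.
Then $k\ge3$ and one of the following holds:
\[
\text{(i) } d_k<d_{k-1};\qquad
\text{(ii) } k=3,\ d_2\le d_3<d_1;\qquad
\text{(iii) } k\ge4,\ d_2<d_1,\ d_{k-1}<d_k .
\]
Cases (i) and (ii) also follow from \cite[Theorem~15]{Ro}. We include a short construction.

\step{Cases (i) and (ii).}
Build a tree along a path $x_0\cdots x_n$.
For $1\le i<n$ the children of $x_i$ are, in order: $d_k-1$ leaves, $x_{i+1}$, in case (i) $m$ more leaves, and the roots of $s-1$ copies of $T_{k-2}$.
The children of $x_0$ are $d_k-1$ leaves, $x_1$, and the roots of $s-1$ copies of $T_{k-1}$.
The vertex $x_n$ is the root of a copy of $T_{k-1}$.

In a good coloring $x_1$ lacks type $k-1$, for otherwise the last blue child of $x_0$ gives $x_0$ type $k$.
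Suppose $x_i$ lacks type $k-1$, where $1\le i<n$.
It has at least $d_{k-1}$ blue children, so its last $s-1$ edges are red.
Then $x_{i+1}$ is a blue child in position $d_k$ and lacks type $k-1$ as well.
This fails at $x_n$, so the tree is a Ramsey graph.

Delete $x_jx_{j+1}$, where $1\le j<n$.
Color red the last $s-1$ edges at $x_i$ for $i\le j$ and the edges $x_ix_{i+1}$ for $i>j$.
Color all else blue.
For $i\le j$ all blue children of $x_i$ are leaves, except possibly $x_{i+1}$ in position $d_k$.
In case (i) it follows directly that $x_1,\dots,x_j$ lack type $k-1$.
In case (ii) they lack type $1$, and hence type $2=k-1$.
So $x_0,\dots,x_j$ lack type $k$.
No other vertex starts a blue monotone path with $k$ edges.
Thus $x_jx_{j+1}$ is essential.

\step{Case (iii).}
Let $P_1=T_1$.
Let $P_j$ have a root whose children are $d_j-1$ leaves followed by the roots of $s$ copies of $P_{j-1}$.
The root of $P_j$ has type $j$ in every proper coloring.
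For $j\ge2$ some proper coloring denies it type $j-1$.
Indeed, for $j=2$ we leave only $d_2<d_1$ blue children, and for $j>2$ we use such a coloring on each copy of $P_{j-1}$.

A \emph{switch} is a vertex whose children are $m+s$ leaves, followed by the roots of one copy of $P_{k-3}$ and of $s-1$ copies of $P_{k-2}$.
In every proper coloring a switch has type $k-2$ or type $k-1$.
It can avoid either one.
To avoid type $k-1$, color the edges to the copies of $P_{k-2}$ red.
To avoid type $k-2$, color the edge to $P_{k-3}$ red and deny type $k-3$ to the roots of the copies of $P_{k-2}$.

For $t\in\{k-2,k-1\}$, a \emph{$t$-test} on vertices $u,u'$ adds a vertex $w$ whose children are $d_{t+1}-1$ leaves followed by $u$, $u'$, and the roots of $s-2$ copies of $T_t$.
If $t=k-2$, it also adds a vertex $w'$ whose children are $d_k-1$ leaves followed by $w$ and the roots of $s-1$ copies of $T_{k-1}$.
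If $u$ and $u'$ both have type $t$ in a proper coloring, then $w$ has type $t+1$, and the test contains a vertex of type $k$.

Suppose instead that one of them, say $u$, lacks type $t$, or that $wu$ is deleted.
Color red the edges from $w$ to its other non-leaf children and the last $s-1$ edges at $w'$, and color the rest of the test blue.
Then $w$ lacks type $t+1$.
If $t=k-2$, then $w$ has at most $d_{k-1}<d_k$ blue children, so it also lacks type $k$.
Hence no vertex added by the test has type $k$.

Let $u_0$ and $u_{n+1}$ be roots of copies of $T_{k-1}$, and let $u_1,\dots,u_n$ be switches.
For $1\le i\le n+1$ add a $t_i$-test on $u_{i-1},u_i$, where $t_i$ alternates between $k-1$ and $k-2$.
Place each $w$ and $w'$, with its leaves, to the left of all $u_i$.
In a good coloring $u_0$ has type $t_1$.
So $u_1$ lacks type $t_1$ and has type $t_2$, and so on.
In the end $u_{n+1}$ lacks type $t_{n+1}$, which is false.

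Now delete the edge $wu_j$ of the $j$th test.
Let the switch $u_i$ avoid type $t_i$ if $i<j$, and type $t_{i+1}$ if $i\ge j$.
All tests can then be colored as above, and the coloring is good.
So there are $n+1$ essential edges.
\end{proof}

\begin{lemma}\label{lem:shape}
If $G$ is loosely connected and $(\Star,G)$ is Ramsey finite, then $G$ is a right caterpillar.
\end{lemma}
\begin{proof}
Let $G$ be a smallest counterexample, with first vertex $v$.
It is a right forest. This is clear for a matching and follows from Theorems~\ref{thm:forest} and~\ref{thm:known}(a) otherwise.

Let $A$ be a loose component of $G^-$.
By Lemma~\ref{lem:reduce}(b) and minimality, $(\Star,B)$ is below $(\Star,A)$ for some right caterpillar $B\subseteq G$.
The tree $T_m$ is a Ramsey graph of $(\Star,B)$ both in depth-first order, where no edges cross, and in breadth-first order, where no edge covers another.
Both trees contain $A$, so $A$ has both properties.
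Since $A$ is a right forest, all vertices covered by the longest edge at its first vertex are therefore leaves adjacent to that vertex.
Repeating this at the right end of that edge shows that $A$ is a right caterpillar.

Thus $G^-$ is a $\sqcup$-union of right caterpillars.
Each neighbor of $v$ is a leaf or the first vertex of one of these caterpillars.

\step{Case 1: $G$ has a crossing.}
Let $U$ be $T_m$ in depth-first order. We use the following property.
\begin{quote}
$(\dagger)$ In every proper coloring of $U$, each right forest without crossings on at most $m$ vertices has a blue copy starting at the root. Isolated vertices are allowed here.
\end{quote}
To see this, join each vertex without a left neighbor, except the first, to its predecessor.
This gives a tree in depth-first order, which we embed greedily.

Let $N=U\sqcup\dots\sqcup U$ with $m+s$ copies.
Add a first vertex $y$.
Join it to all roots in $N$ and to $m+s$ new leaves in each gap of $N$, and call these edges \emph{spokes}.
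For each vertex $x$ of $N$ add a copy $U_x$ of $U$ with root $x$, whose other vertices come immediately after $x$.
Finally add a copy $U_y$ with root $y$, whose other vertices come last.
This is a Ramsey graph.
Indeed, by $(\dagger)$ we embed the caterpillars of $G^-$ into distinct trees of $N$ with blue spokes to their roots, and each gap has enough blue leaves.

A \emph{frame} is obtained from this graph by deleting some spokes and some edges of $N$.
Of two crossing edges in a frame, the one starting first is a spoke and the other belongs to $N$.
So a frame without spokes, or without edges of $N$, contains no copy of $G$.
Call a good coloring \emph{free} if $y$ has load $0$.
We construct three frames.
\begin{itemize}
\item A frame $\Phi$ with a vertex $x$ of $N$, such that good colorings exist and $x$ has load $s-1$ in all of them.
Delete edges of $N$ one at a time until a good coloring appears, and let $x$ be the left end of the last deleted edge.
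If $x$ had a smaller load, we could put this edge back in red.
\item A frame $\Phi'$ with a vertex $x$ of $N$ and a spoke $f$, such that free colorings exist and $x$ has load $s-1$ in all of them, while $\Phi'-f$ has a free coloring in which $x$ has load at most $s-2$.
First proceed as for $\Phi$, with free colorings.
Then delete spokes one at a time, and stop just before a free coloring with load at most $s-2$ at $x$ appears.
\item A frame $\Phi''$ with a spoke $f$, such that $\Phi''$ has no free coloring but $\Phi''-f$ has one.
Here we delete only spokes.
\end{itemize}

Let $\Phi_0=\Phi$, let $\Phi_1,\dots,\Phi_n$ be copies of $\Phi'$, and let $\Phi_{n+1}=\Phi''$.
Write $y_i$, $x_i$, $f_i$ for their distinguished vertices and spokes.
Identify $y_{i+1}$ with $x_i$, and place the rest of $\Phi_{i+1}$ immediately after $x_i$.
In a good coloring of the resulting graph $x_0$ has load $s-1$ in $\Phi_0$, so the coloring of $\Phi_1$ is free.
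Continuing in this way we get a free coloring of $\Phi_{n+1}$.
Hence we have a Ramsey graph.

Delete $f_j$, where $1\le j\le n$.
Use a good coloring on $\Phi_0$ and free colorings on $\Phi_1,\dots,\Phi_{j-1}$.
For $i\ge j$ use the coloring of $\Phi_i-f_i$ provided above, and color $f_i$ red if $i>j$.
The result is proper, and it is good on each frame.

Suppose there is a blue $G$.
Joining the frames created no crossings, and some edge at $v$ crosses an edge that starts later.
So the copy starts at some $y_i$.
It can leave $\Phi_i$ in two ways only: into the later frames, which are attached at $x_i$, and beyond the last vertex of $\Phi_i$.

If $i\le n$, consider $x_i$ together with the part of the copy between $x_i$ and the end of $U_{x_i}$.
It has no crossing, as $G-v$ has none, and it is attached to the rest of the copy at most in $x_i$.
By $(\dagger)$ we can move it into $U_{x_i}$.
Next consider $y_i$ together with the part of the copy from the second vertex of $U_{y_i}$ on.
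It contains no spoke and hence no crossing, and it is attached to the rest only in $y_i$.
By $(\dagger)$ we can move it into $U_{y_i}$.
We obtain a blue $G$ in $\Phi_i$, which is impossible.
So $f_1,\dots,f_n$ are essential, a contradiction.

\step{Case 2: $G$ has no crossing.}
Then $G-v=Q_1\sqcup\dots\sqcup Q_t$, where each $Q_i$ is a right caterpillar or a single vertex, and $v$ is adjacent to the first vertex of $Q_t$.
As $G$ is not a caterpillar, some $Q_i$ with $i<t$ has an edge.
Let $\ell_i$ be the depth of $Q_i$, and let $c_i$ be the number of children of its first vertex.
Let $(\ell,c)$ be the lexicographic maximum of the pairs $(\ell_i,c_i)$ with $i<t$.
Call the indices $i<t$ attaining it \emph{heavy}.
Let $q$ be their number and $p$ the largest of them.

Call a vertex of a graph \emph{big} if it has at least $c$ children and starts a monotone path with $\ell$ edges.
The subgraph of $G$ covered by the longest edge at $v$ has exactly $q$ big vertices.
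The last of them is the first vertex of $Q_p$.

Define the \emph{gadget} $B_i$ as follows.
If $Q_i$ is a single vertex, so is $B_i$.
Otherwise $B_i$ is a tree in breadth-first order whose root has $c_i+s-1$ children, each the root of a copy of $T_{\ell_i-1}$.
In every proper coloring the root of $B_i$ starts a blue $Q_i$.
All heavy gadgets equal $B_p$.
Let $Z$ be $B_p$ minus one edge at the root.
If the root of $Z$ has load at most $s-2$ in $Z$, then it starts a blue $Q_p$.

A proper coloring of a gadget or of $Z$ is \emph{full} if its root has load $s-1$ or has no children.
In a full coloring the blue graph of a heavy gadget has only its root as a big vertex.
The blue graphs of $Z$ and of the other $B_i$ with $i<t$ have no big vertex.

A \emph{row} at a vertex $x$ is a copy of $B_1\sqcup\dots\sqcup B_t$ to the right of $x$, with $x$ joined to the root of $B_i$ whenever $v$ has a neighbor in $Q_i$.
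In a good coloring at least one of these edges is red.
We make one change to the order: the non-root vertices of each copy of $B_t$ are moved, as an interval, to the right end of the whole construction.
This does not affect the statements above.

Start with a vertex $y$, followed by $s$ rows at $y$ and by $s$ more copies of $B_t$ whose roots are joined to $y$.
This is a Ramsey graph.
Turn its heavy gadgets into copies of $Z$, one at a time from right to left.
In any of these graphs a copy of $G$ must start at $y$.
Indeed, the root of a copy of $B_t$ starts no monotone path with $\ell_t+1$ edges, and edges starting at the other gadget vertices cover no edge.
So once all heavy gadgets are turned, full colorings of the gadgets give a good coloring.

Let $\Gamma$ be the first graph in this process with a good coloring, and let $x_1$ be the root of the gadget turned last.
As before, $x_1$ has load $s-1$ in every good coloring of $\Gamma$.
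By making further edges red, fix a good coloring of $\Gamma$ that is full on all gadgets and all copies of $Z$.

For $i=1,\dots,n$ append a row at $x_i$, after all earlier vertices except the moved ones.
Let $x_{i+1}$ be the root of its gadget $B_p$, and turn this gadget into $Z$ if $i<n$.
Let $f_i$ be the edge from $x_i$ to the root of $B_t$ in its row.

In a good coloring $x_n$ sends a red edge to its row.
If $x_{i+1}$ does so, then it has load at most $s-2$ in its copy of $Z$ and starts a blue $Q_p$ there.
So $x_i$ sends a red edge to its row too.
In the end $x_1$ has load at most $s-2$ in $\Gamma$.
Hence we have a Ramsey graph.

Delete $f_j$, where $1\le j\le n$, and keep the fixed coloring of $\Gamma$.
For $j<i\le n$ color $f_i$ red and the copy of $Z$ at $x_i$ blue.
Give full colorings to all other gadgets and copies of $Z$ in the new rows, and color the remaining edges blue.
This coloring is proper.
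For the reasons given above, a blue $G$ must start at $y$ or at one of $x_1,\dots,x_n$.

Suppose it starts at $y$.
It can leave $\Gamma$ only if its copy of $Q_t$ starts at $x_1$.
One of the last $s$ copies of $B_t$ in $\Gamma$ is joined to $y$ by a blue edge.
Moving $Q_t$ there gives a blue $G$ in $\Gamma$, which is impossible.

Suppose it starts at $x_i$.
Consider the blue graph strictly between $x_i$ and the root of $B_t$ in the row at $x_i$.
It has no big vertex before this row, because all heavy gadgets after $x_1$ in $\Gamma$ were turned and because $p$ is the last heavy index.
So its big vertices are among the $q$ roots with heavy index in this row, the last of which is $x_{i+1}$.
If $i<j$, then $x_{i+1}$ is not big, and there are too few big vertices.
If $i\ge j$, then the copy of $Q_p$ must start at $x_{i+1}$.
But $f_i$ is red or deleted, so $x_i$ has fewer blue children after $x_{i+1}$ than $v$ has children after the first vertex of $Q_p$.
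Thus the coloring is good.
So $f_1,\dots,f_n$ are essential, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $G_1,\dots,G_t$ be the loose components of $G$.
By Lemmas~\ref{lem:caterpillar} and~\ref{lem:shape} and Theorem~\ref{thm:known}(c), it remains to show that each $(\Star,G_j)$ is Ramsey finite if $(\Star,G)$ is.
Let $F_i$ be any minimal Ramsey graph of $(\Star,G_i)$.
Then $F_1\sqcup\dots\sqcup F_t\to(\Star,G)$, and it suffices to show that each edge $e$ of $F_j$ is essential.

Give $F_j-e$ a good coloring for $(\Star,G_j)$.
For $i<j$ give $F_i$ minus its last vertex a good coloring for $(\Star,G_i)$, and color the edges at that vertex blue.
For $i>j$ do the same with the first vertex.
In a blue $G$ each $G_i$ lies within a single $F_h$.
By induction on $i<j$, the copy of $G_i$ ends at or after the last vertex of $F_i$.
Symmetrically, for $i>j$ it starts at or before the first vertex of $F_i$.
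So the copy of $G_j$ lies in $F_j-e$, which is impossible.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:connected} and~\ref{thm:cycle}}

A pair $(K_2,G)$ has $G$ as its only minimal Ramsey graph.
Let $H$ and $H'$ be connected with at least two edges each, so neither is a matching.
If the pair is Ramsey finite, then one of the graphs is a left or a right star by Theorems~\ref{thm:forest} and~\ref{thm:known}(a).
Theorem~\ref{thm:star} and its mirror image now give both directions of Theorem~\ref{thm:connected}.

For Theorem~\ref{thm:cycle} let $H'$ contain a cycle, so that $\ors(H,H')$ contains no forest.
If $H$ is not a matching, the pair is Ramsey infinite by Theorem~\ref{thm:forest}.
If $H$ is a non-monotone matching, it is Ramsey infinite by Theorem~\ref{thm:matching}.
If $H$ is a monotone matching, it is Ramsey finite by Theorem~\ref{thm:known}(c).\qed

\section{Conclusions}\label{sec:conclusions}

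We have classified the Ramsey finite pairs when both graphs are connected, when one contains a cycle, and when one is a left or a right star.
This is not yet a classification of all pairs.
Apart from graphs with isolated vertices, two kinds of pairs of forests remain.

\paragraph{Star forests.}
If neither graph is a matching, only the pairs listed in Theorem~\ref{thm:known}(a) can be Ramsey finite.
By Theorem~\ref{thm:star}, against a single star all loose components of the other graph must be connected.
We expect the same against several stars.

\begin{conjecture}
If $(H,H')$ is Ramsey finite and neither graph is a matching, then all loose components of $H$ and $H'$ are connected.
\end{conjecture}

\paragraph{Pairs of matchings.}
Theorem~\ref{thm:matching} leaves the pairs of matchings in which at least one has no crossing.
Some of these are Ramsey finite although neither matching is monotone.
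Let $N_k$ consist of $k$ pairwise nested edges.
A graph without $N_k$ is a union of $k-1$ graphs without $N_2$~\cite{HR}.
So $N_{k+\ell-1}$ is the only minimal Ramsey graph of $(N_k,N_\ell)$.

The good colorings for $(X_2,N_{q+1})$ correspond to layouts with one stack and $q$ queues.
Haun, Merker, and Pupyrev~\cite{HMP} study the minimal obstructions to such layouts.
For $q=1$ they show that there are finitely many among the bipartite graphs in which one side precedes the other.

\begin{question}
Which pairs of ordered matchings are Ramsey finite?
\end{question}

\end{document}
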